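# Monoidal homotopy theories of strict $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strict $n$-categories, $1\le n\le\omega$, model homotopy types. We show that they cannot do so monoidally. Whatever the biclosed tensor product and whatever the cofibrations, no monoidal model structure on $n\text{-}\mathcal Cat$ has the Thomason equivalences as its weak equivalences. We also determine which localizations of the homotopy theory of spaces admit such a structure: those that invert the $\min(n,2)$-equivalences. The Gray tensor product realizes all of them.

## 1. Introduction

This article concerns the compatibility of two structures on strict higher categories: their homotopy theory and their tensor products.

A strict $n$-functor is a *Thomason equivalence* if its Street nerve is a weak homotopy equivalence. Gagna [Ga] proved that inverting these functors gives the homotopy category of spaces. They belong to a model structure, constructed by Thomason [Th] for $n=1$, by Ara and Maltsiniotis [AM1] for $n=2$, and in a recent preprint [Op] for all $n$. Strict $n$-categories also carry the Gray tensor product, whose internal homs consist of functors, lax transformations and their higher analogues. Ara and Lucas [AL] proved that this product is compatible with the folk model structure.

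Is there a *monoidal* model structure whose weak equivalences are the Thomason equivalences? If so, the internal homs would compute mapping spaces. Pavlov [Pa, Proposition 4.1] showed that the answer is negative for the cartesian product of $\mathcal Cat$. His argument concerns strictly commutative squares, and it leaves the question open for the Gray product as soon as $n\ge2$. We do not know of a place where this question is printed as a conjecture.

We answer it for all $n$ and all biclosed tensor products, associative or not (Theorem 4.5). A monoidal model structure that inverts the Thomason equivalences always makes a sphere of dimension at most $3$ contractible. Replacing commutative squares by lax ones gains exactly one dimension, and the interchange law prevents any further gain. This bound is attained. A left Bousfield localization of spaces has a monoidal model on $n\text{-}\mathcal Cat$, with weak equivalences detected by the nerve, if and only if it inverts the $\min(n,2)$-equivalences (Theorem 6.2). In particular, $\omega$-categories do no better than $2$-categories. We make no claim about semi-model structures, or about products that fail to preserve colimits.

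The general pattern of the obstruction is Pavlov's: extract a small trivial cofibration from a factorization, then find a bad pushout of its pushout-product. Our control of arbitrary tensor products follows the classification of biclosed structures on $\mathcal Cat$ by Foltz, Lair and Kelly [FLK]. Bourke and Gurski [BG] used cocategories in a similar way to rule out a monoidal model structure on Gray-categories. The positive result rests on work of Lack [La] and of Moerdijk and Svensson [MS].

The second section collects what we need about nerves. In the third, we show that the square of the arrow has only three possible forms, whatever the tensor product. The fourth proves the obstruction. The fifth compares $n$-categories with $2$-groupoids, and the sixth gives the classification.

**Notations.** All higher categories and functors are strict, and $1\le n\le\omega$ is fixed. We regard $\mathcal Cat$ and $2\text{-}\mathcal Cat$ as full subcategories of $\omega\text{-}\mathcal Cat$. We write $e$ for the terminal category, $[p]$ for the ordered set $\{0<\dots<p\}$, $I=[1]$, and $\partial I=e\amalg e$. The free $i$-cell is $D_i$ and its boundary is $\partial D_i$. The $n$-category $X^{op}$ is obtained from $X$ by reversing the $1$-cells. Horizontal composition is written $*$.

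## 2. Thomason equivalences

**2.1.** Let $N$ be the Street nerve and $c$ its left adjoint. A simplicial map is a *$k$-equivalence* if it induces a bijection on $\pi_0$ and isomorphisms on $\pi_i$ for $i\le k$, at all base points. We use the same term for an $n$-functor whose nerve is a $k$-equivalence. An $n$-category $X$ is *aspherical* if $X\to e$ is a Thomason equivalence.

**Theorem 2.2 (Ara–Maltsiniotis).** *The nerve $NX$ is naturally weakly equivalent to the diagonal of the bisimplicial set*
$$[p]\longmapsto\coprod_{x_0,\dots,x_p}N\mathrm{Hom}(x_0,x_1)\times\dots\times N\mathrm{Hom}(x_{p-1},x_p).$$

*Proof.* See [AM2, §3]. ∎

It follows that $NX$ and $N(X^{op})$ are naturally weakly equivalent after realization.

**Lemma 2.3 (Chiche).** *Let $d$ be an object of a $2$-category $C$. If $\mathrm{Hom}(y,d)$ has a terminal object for every object $y$, then $C$ is aspherical.*

*Proof.* This is [Ch, Lemme 4.8]. By Theorem 2.2, the orientation chosen for the $2$-simplices of the nerve is immaterial. ∎

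**Lemma 2.4.** *Let $\tau_k$ be left adjoint to the inclusion of $k$-categories into $\omega$-categories. The map $NX\to N\tau_kX$ is $(k+1)$-connected. In particular, it is a $k$-equivalence.*

*Proof.* For $k=0$, this is the map $NX\to\pi_0NX$. In general, $\tau_{k+1}X$ has the same objects as $X$, and its homs are the $\tau_k\mathrm{Hom}(x,y)$. By induction, the map between the bisimplicial sets of Theorem 2.2 is bijective for $p=0$ and $(k+1)$-connected for $p\ge1$. A map of simplicial spaces that is $(r-p)$-connected in each degree $p$ has an $r$-connected realization [ER, Lemma 2.4]. Take $r=k+2$. ∎

**Definition 2.5.** A *localizer* is the class $\mathcal W$ of weak equivalences of a left Bousfield localization of simplicial sets at a set of maps. An $n$-functor is a *$\mathcal W$-equivalence* if its nerve belongs to $\mathcal W$.

**2.6.** By Cisinski [Ci], localizers correspond to Grothendieck's accessible basic localizers. A localizer is an accessible, accessibly embedded subcategory of the category of arrows. It is stable under filtered colimits, homotopy pushouts and finite products.

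**Lemma 2.7.** *If a localizer contains $S^r\to\Delta^0$, then it contains the $k$-equivalences for every $k\ge\max(r-1,0)$.*

*Proof.* A local Kan complex $K$ satisfies $\mathrm{Map}(S^r,K)\simeq K$, so it is $(r-1)$-truncated. Hence $\mathrm{Map}(-,K)$ inverts the $k$-equivalences. ∎

## 3. Tensor products

**Definition 3.1.** A *tensor product* on $n\text{-}\mathcal Cat$ is a bifunctor $\boxtimes$ that preserves colimits in each variable, together with an object $E$ and natural isomorphisms $E\boxtimes X\cong X\cong X\boxtimes E$. A model structure is *compatible* with $\boxtimes$ if the pushout-product of two cofibrations is a cofibration, which is trivial whenever one of the two is.

Every biclosed monoidal model structure is an example. We assume neither associativity nor cofibrant generation.

*Until the end of Section 4, a tensor product $\boxtimes$ is fixed.*

**Lemma 3.2.** *The unit $E$ is terminal.*

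*Proof.* The identity functor of $n\text{-}\mathcal Cat$ has no natural endomorphism other than the identity. Indeed, such an endomorphism fixes objects, by naturality with respect to maps from $e$. If it fixes all $(i-1)$-cells, it fixes the principal cell of $D_i$, which is determined by its source and target. It then fixes all $i$-cells.

Let $f$ be an endomorphism of $E$. Through $E\boxtimes X\cong X$, the maps $f\boxtimes X$ form a natural endomorphism of the identity. Hence $f\boxtimes E$ is an identity, and the other unit isomorphism gives $f=1_E$.

Since $\varnothing\boxtimes X=\varnothing$, the unit is not empty. It therefore has a constant endomorphism, which must be the identity. ∎

**3.3.** We obtain natural projections $p_1\colon X\boxtimes Y\to X$ and $p_2\colon X\boxtimes Y\to Y$. Put $S=I\boxtimes I$. It contains the vertical edges $V_i=\{i\}\boxtimes I$, the horizontal edges $I\boxtimes\{j\}$, and four vertices
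$$a=(0,0),\qquad b=(0,1),\qquad c=(1,0),\qquad d=(1,1).$$
The projections show that these vertices are distinct. Let $u$ be the composite of edges $a\to b\to d$, and $v$ the composite $a\to c\to d$.

The next lemma is essentially the computation behind [FLK]. We give a proof that does not use associativity.

**Lemma 3.4.** *The only objects of $S$ are $a,b,c,d$. Its only non-identity $1$-cells are the four edges and the composites $u$ and $v$.*

*Proof.* Let $U\colon n\text{-}\mathcal Cat\to\mathcal Cat$ be the underlying category functor. For $n\ge2$ it has a right adjoint, which puts a unique $2$-cell between any two parallel arrows. So $U$ preserves colimits. The inclusion of $\mathcal Cat$ does too, being left adjoint to $U$.

Thus $L(C)=U(C\boxtimes I)$ is a colimit-preserving endofunctor of $\mathcal Cat$. The category $L[2]$ is the pushout of two copies of $US$ along a vertical edge. The first copy lies over $\{0,1\}$ and the second over $\{1,2\}$. Every object of $L[2]$ comes from one of the copies, and every arrow is a composite of arrows coming from them.

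Let $\delta\colon US\to L[2]$ be induced by the arrow $0\to2$. The two surjections $[2]\to[1]$ induce retractions $\sigma_1,\sigma_2$ of $\delta$. The functor $\sigma_1$ is the identity on the first copy and sends the second into $V_1$. The functor $\sigma_2$ is the identity on the second copy and sends the first into $V_0$.

Let $z$ be an object of $S$. If $\delta z$ comes from the first copy, then $z=\sigma_2\delta z$ lies in $V_0$. Otherwise $z=\sigma_1\delta z$ lies in $V_1$. This proves the assertion on objects.

Let $f$ be an arrow with $p_1f=1_0$. Every factor of $\delta f$ lies over $0$, so comes from the first copy. Hence $f=\sigma_2\delta f$ lies in $V_0$. Likewise, $p_1f=1_1$ implies that $f$ lies in $V_1$. Exchanging the variables, we see that $f$ lies in a horizontal edge if $p_2f$ is an identity.

There remains the case of an arrow $f\colon a\to d$. Exactly one factor of $\delta f$ lies over $0\to1$, and exactly one over $1\to2$. By the previous paragraph, the factors over $1$ lie in the common edge. So $\delta f=gh$, where $h\colon(0,0)\to(1,t)$ comes from the first copy and $g\colon(1,t)\to(2,1)$ from the second.

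If $t=0$, then $h$ is a horizontal edge, and $f=\sigma_1(g)\,h=v$. If $t=1$, then $g$ is a horizontal edge, and $f=g\,\sigma_2(h)=u$. ∎

**Definition 3.5.** The *type* of $\boxtimes$ is the following integer $m$:

- $m=0$ if $u\ne v$ and there is no $2$-cell between them;
- $m=1$ if $u=v$;
- $m=2$ if $u\ne v$ and there is a $2$-cell between them, in either direction.

In all cases $m\le\min(n,2)$.

**Example 3.6.** The funny tensor product has type $0$, and the cartesian product has type $1$. For $n\ge2$, the Gray product has type $2$.

## 4. From the arrow to the sphere

**Lemma 4.1.** *Consider a model structure on $n\text{-}\mathcal Cat$ in which $I\to e$ is a weak equivalence. Then either $\partial I\to e$ is a weak equivalence, or one of the two maps $e\to I$ is a trivial cofibration.*

*Proof.* The object $e$ is a retract of every non-empty object. So if $e$ is not cofibrant, only $\varnothing$ is, and every map is a weak equivalence. We may therefore assume that $e$ is cofibrant.

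Factor $\partial I\to I$ as a cofibration $\partial I\to J$ followed by a trivial fibration $J\to I$. Then $\{0\}\to J$ is a trivial cofibration. If $J$ is not connected, this map has $\{0\}\to\partial I$ as a retract, and $\partial I\to e$ is a weak equivalence.

Suppose that $J$ is connected. Let $K$ be the set of objects that admit $1$-cells both to and from $0$. Since $K$ lies over $0\in I$, it does not contain $1$. Hence some $1$-cell joins an object of $K$ to an object $y\notin K$.

Suppose that this $1$-cell has target $y$. Then there is a $1$-cell $0\to y$, and there is none from $y$ to $0$. Define $r\colon J\to I$ by setting $r(z)=0$ if and only if there is a $1$-cell $z\to0$. This is a retraction of the map $I\to J$ given by $0\to y$. So $\{0\}\to I$ is a retract of $\{0\}\to J$.

If the $1$-cell has source $y$, the dual argument shows that $\{1\}\to I$ is a retract of $\{0\}\to J$. ∎

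**4.2.** Let $\Lambda$ be the span $b\leftarrow a\to c$. For a non-empty category $A$, define a $2$-category $Z_A$ by adding one object $x$ to $\Lambda$, with
$$\mathrm{Hom}(x,a)=A,\qquad \mathrm{Hom}(x,b)=\mathrm{Hom}(x,c)=\mathrm{Hom}(x,x)=e,$$
and with no $1$-cell from $\Lambda$ to $x$. There is only one way to define the compositions.

We use two instances. Let $Z_1=Z_A$, where $A$ is discrete with two objects; this is a $1$-category. Let $Z_2=Z_A$, where $A$ consists of two objects and two parallel arrows between them.

**Lemma 4.3.** *The nerve of $Z_A$ has the homotopy type of the join of $S^1$ and $|NA|$. In particular, $|NZ_m|\simeq S^{m+1}$ for $m=1,2$.*

*Proof.* The objects of $Z_A$ form a poset. Its order complex is a disc $B$, made of the triangles $xab$ and $xac$ glued along $xa$.

Consider the bisimplicial set of Theorem 2.2. The summand indexed by a chain of objects is $NA$ if the chain contains both $x$ and $a$, and is a point otherwise. The simplices of $B$ that do not contain the edge $xa$ are exactly those of $\partial B$. The realization is therefore obtained from $B\times|NA|$ by projecting $\partial B\times|NA|$ onto $\partial B$. This is the stated join. ∎

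Let $F$ be the free category on the boundary of the square. It contains $\Lambda$, and its nerve has the homotopy type of $S^1$.

**Proposition 4.4.** *Consider a model structure compatible with $\boxtimes$ in which $\{0\}\to I$ is a trivial cofibration. Let $m$ be the type of $\boxtimes$.*

*(a) If $m=0$, then $\Lambda\to F$ is a trivial cofibration.*

*(b) If $m\in\{1,2\}$, there is a trivial cofibration $Z_m\to P$ that factors through an aspherical $n$-category.*

*Proof.* The pushout-product of $\{0\}\to I$ with itself is the inclusion $\Lambda\to S$. This inclusion is therefore a trivial cofibration.

Suppose that $m=0$. By Lemma 3.4, we have $US=F$, and every $2$-cell of $S$ has the same source and target. Sending all higher cells to identities gives a retraction $S\to F$ under $\Lambda$. This proves (a).

Suppose that $m\ge1$, and write $Z_m=Z_A$. Let $P=Z_A\amalg_\Lambda S$, so that $Z_A\to P$ is a trivial cofibration.

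If $m=1$, let $H$ be the terminal category, whose object we call both $u$ and $v$. If $m=2$, exchange $b$ and $c$ if necessary, and choose a $2$-cell $\alpha\colon u\Rightarrow v$ of $S$. In this case, let $H$ be the category $u\to v$.

Define a $2$-category $C$ by adding one object $d$ to $Z_A$, with no $1$-cell from $d$ to $Z_A$, and with
$$\mathrm{Hom}(b,d)=\mathrm{Hom}(c,d)=\mathrm{Hom}(d,d)=e,\qquad \mathrm{Hom}(a,d)=\mathrm{Hom}(x,d)=H.$$
Composites to $d$ from $x$ or $a$ are $u$ if they pass through $b$, and $v$ if they pass through $c$. The composition
$$\mathrm{Hom}(a,d)\times\mathrm{Hom}(x,a)=H\times A\longrightarrow H$$
is the projection. Then $C$ is aspherical by Lemma 2.3, and it is a $1$-category when $m=1$.

We extend $Z_A\to P$ to $C$. Send $d$ and the homs from $a,b,c$ to $d$ to their counterparts in $S$, using $\alpha$ if $m=2$. To extend to $\mathrm{Hom}(x,d)$, we must check that the functor
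$$H\times A\longrightarrow\mathrm{Hom}_P(x,d)$$
given by composition in $P$ factors through $H$.

The $1$-cell $u$ factors through $b$, and $\mathrm{Hom}_{Z_A}(x,b)=e$. So the functor $u*(-)$ is constant on $A$, with value the composite $x\to b\to d$. Similarly, $v*(-)$ is constant with value $x\to c\to d$. This settles the case $m=1$.

Let $m=2$, and let $\theta\colon f\Rightarrow f'$ be an arrow of $A$. The interchange law gives
$$(v*\theta)\circ(\alpha*f)=\alpha*\theta=(\alpha*f')\circ(u*\theta).$$
Since $u*\theta$ and $v*\theta$ are identities, we get $\alpha*f=\alpha*\theta=\alpha*f'$. As $A$ is connected, this $2$-cell depends on neither $f$ nor $\theta$. This is the required factorization. ∎

**Theorem 4.5.** *Let $\boxtimes$ be a tensor product of type $m$ on $n\text{-}\mathcal Cat$, and consider a compatible model structure.*

*(a) If $I\to e$ is a weak equivalence, then some weak equivalence is not a Thomason equivalence.*

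*(b) If every Thomason equivalence is a weak equivalence, then there is a weak equivalence $Z\to e$ with $|NZ|\simeq S^r$ for some $0\le r\le m+1$.*

*In particular, no biclosed monoidal model structure on $n\text{-}\mathcal Cat$ has the Thomason equivalences as its weak equivalences.*

*Proof.* In both cases $I\to e$ is a weak equivalence, so Lemma 4.1 applies. If $\partial I\to e$ is a weak equivalence, both conclusions hold, with $r=0$.

Otherwise we may assume that $\{0\}\to I$ is a trivial cofibration. Indeed, we can transport the tensor product and the model structure along $X\mapsto X^{op}$. This exchanges the endpoints of $I$, and it preserves the type and the homotopy types of nerves.

Suppose that $m=0$. Then $\Lambda\to F$ is a weak equivalence but not a Thomason equivalence. Under the hypothesis of (b), $\Lambda\to e$ is a weak equivalence, and hence so is $F\to e$.

Suppose that $m\ge1$, and consider the maps $Z_m\to C\to P$ of Proposition 4.4. Their composite is a weak equivalence. Its nerve is a null-homotopic map out of $S^{m+1}$, which proves (a).

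Under the hypothesis of (b), $C$ is terminal in the homotopy category, and $Z_m$ is a retract of $C$ there. So $Z_m\to e$ becomes invertible in the homotopy category. It is therefore a weak equivalence. ∎

## 5. From $n$-categories to $2$-groupoids

*In this section, $n\ge2$.* We write $\tau=\tau_2$, and $\Pi$ for the reflection onto $2$-groupoids. Model-categorical terms refer to the folk structures. The symbol $\otimes$ denotes the Gray product.

**5.1.** We use the following known facts.

1. The folk structures on $n$-categories and on $2$-groupoids are transferred from $\omega\text{-}\mathcal Cat$. Their generating cofibrations are the reflections of the maps $\partial D_i\to D_i$, and these have cofibrant domains. The functors $\tau$ and $\Pi$ are left Quillen. The folk structures are monoidal for $\otimes$, and $\Pi$ is strong monoidal. See [LMW] and [AL].

2. The folk structure on $2\text{-}\mathcal Cat$ is left proper, and a $2$-category is cofibrant if its underlying category is free. For $2$-groupoids, $\otimes$ is the pseudo Gray product, and $G\otimes G'\to G\times G'$ is a biequivalence. See [La].

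3. The functor $\mathrm{Wh}=\Pi c$ is left Quillen from simplicial sets to $2$-groupoids, and its unit $K\to N\mathrm{Wh}K$ is a $2$-equivalence. Nerves of $2$-groupoids are $2$-truncated, and $N$ preserves and reflects weak equivalences of $2$-groupoids. See [MS]. Consequently, $f$ is a $2$-equivalence if and only if $\mathrm{Wh}f$ is a weak equivalence.

4. Simplicial maps between nerves of $2$-categories correspond to normal lax functors, up to the convention for the direction of $2$-cells. See [BFB].

**5.2.** For a $2$-category $C$, let $QC$ be the classifier of normal pseudofunctors out of $C$. It has the same objects as $C$. Its $1$-cells are strings of composable non-identity $1$-cells, and its $2$-cells are the $2$-cells between the composites of such strings. Thus $QC\to C$ is a cofibrant replacement, and $\Pi Q$ is the left derived functor of $\Pi$.

**Lemma 5.3.** *There is a natural isomorphism $\mathrm{Wh}NC\cong\Pi QC$ over $\Pi C$.*

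*Proof.* A lax functor with values in a $2$-groupoid $G$ is a pseudofunctor. By 5.1(4), both sides therefore represent the normal pseudofunctors $C\to G$. Both maps to $\Pi C$ classify the functor $C\to\Pi C$. ∎

**Proposition 5.4.** *The following statements hold in $n\text{-}\mathcal Cat$.*

*(a) If $X$ is cofibrant, then $X\to\Pi X$ is a $2$-equivalence.*

*(b) Trivial fibrations are $2$-equivalences.*

*(c) If $P$ is the pushout of $Y\leftarrow X\to X'$ and $X\to X'$ is a cofibration, then the map from the homotopy pushout of the nerves to $NP$ is a $2$-equivalence.*

*(d) If $X$ and $Y$ are cofibrant, then $N(X\otimes Y)\to NX\times NY$ is a $2$-equivalence.*

*Proof.* By Lemmas 2.4 and 5.3, there is a natural weak equivalence $\mathrm{Wh}NX\to\Pi Q\tau X$.

(a) The map $Q\tau X\to\tau X$ is a weak equivalence between cofibrant objects, so $\Pi Q\tau X\to\Pi X$ is a weak equivalence. The map $NX\to N\Pi X$ is the composite
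$$NX\to N\mathrm{Wh}NX\to N\Pi Q\tau X\to N\Pi X,$$
in which each map is a $2$-equivalence.

(b) Let $p$ be a trivial fibration. Then $\tau p$ is surjective on objects, and on $1$-cells and $2$-cells with prescribed boundary. It is also injective on parallel $2$-cells, because a zigzag of $3$-cells between their images can be lifted. Hence $\tau p$ is a biequivalence, and $\Pi Q\tau p$ is a weak equivalence.

(c) The functor $\tau$ preserves pushouts and cofibrations. By left properness, it sends the given square to a homotopy pushout in $2\text{-}\mathcal Cat$. The image of that square under $\Pi Q$ is a homotopy pushout of $2$-groupoids. So $\mathrm{Wh}N$ sends the given square to a homotopy pushout. Since $\mathrm{Wh}$ is left Quillen, it sends the comparison map to a weak equivalence.

(d) The object $X\otimes Y$ is cofibrant. By (a), it suffices to consider the map
$$\Pi(X\otimes Y)\cong\Pi X\otimes\Pi Y\longrightarrow\Pi X\times\Pi Y.$$
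This is a biequivalence by 5.1(2). ∎

**Remark 5.5.** Proposition 5.4 also holds for $n=1$, with $1$-equivalences and groupoids in place of $2$-equivalences and $2$-groupoids. The proof is the same. In that case every object is cofibrant, $Q$ is the identity, $\mathrm{Wh}$ is the fundamental groupoid, and $\otimes$ is the cartesian product.

## 6. Classification

*From now on, $1\le n\le\omega$ and $k=\min(n,2)$.*

**Proposition 6.1.** *Let $\mathcal W$ be a localizer that contains the $k$-equivalences. The folk cofibrations and the $\mathcal W$-equivalences define a left proper combinatorial model structure on $n\text{-}\mathcal Cat$, monoidal for the Gray product.*

*The pair $(c,N)$ is a Quillen equivalence with simplicial sets localized at $\mathcal W$. Under it, the derived Gray product corresponds to the cartesian product.*

*Proof.* We apply Smith's theorem [Ba, Proposition 2.2]. It requires the following of the class of $\mathcal W$-equivalences:

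- it is accessible and accessibly embedded, is stable under retracts, and satisfies two out of three;
- it contains the folk trivial fibrations;
- its intersection with the cofibrations is stable under pushouts and transfinite compositions.

The functor $N$ preserves filtered colimits. Together with 2.6, this gives the first condition and stability under transfinite compositions. The second condition is Proposition 5.4(b). Stability under pushouts follows from Proposition 5.4(c), and so does left properness.

We turn to the monoidal axioms. The unit is cofibrant, and pushout-products of cofibrations are cofibrations by 5.1(1). Since the generating cofibrations have cofibrant domains, the generating trivial cofibrations can also be chosen with cofibrant domains [Ba, Corollary 2.7].

Let $i\colon X\to Y$ be a generating cofibration, and let $j$ be such a generating trivial cofibration. By Proposition 5.4(d) and the stability of $\mathcal W$ under products, $X\otimes j$ and $Y\otimes j$ are trivial cofibrations. The pushout-product of $i$ and $j$ is then a weak equivalence, by two out of three. The same argument applies with the factors exchanged. As $\otimes$ is biclosed, it suffices to have checked the generators.

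The $p$-th oriental is freely generated by the faces of $\Delta^p$, and $c(\partial\Delta^p)$ by its proper faces. So $c$ sends monomorphisms to cofibrations. In the sequence
$$K\to NcK\to N\Pi cK=N\mathrm{Wh}K,$$
the second map is a $k$-equivalence by Proposition 5.4(a), and the composite is one by 5.1(3). Hence the unit $K\to NcK$ belongs to $\mathcal W$.

It follows that $c$ preserves weak equivalences. It also follows that $cK\to X$ is a weak equivalence if and only if its adjoint $K\to NX$ is one. Thus $(c,N)$ is a Quillen equivalence. The assertion on products is Proposition 5.4(d). ∎

**Theorem 6.2.** *Let $1\le n\le\omega$, and let $\mathcal W$ be a localizer. The following conditions are equivalent.*

*(i) The $\mathcal W$-equivalences are the weak equivalences of a model structure on $n\text{-}\mathcal Cat$ compatible with some tensor product.*

*(ii) The $\mathcal W$-equivalences are the weak equivalences of a left proper combinatorial model structure on $n\text{-}\mathcal Cat$ that is monoidal for the Gray product.*

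*(iii) The localizer $\mathcal W$ contains the $\min(n,2)$-equivalences.*

*If (i) holds for a tensor product of type $m$, then $\mathcal W$ contains the $m$-equivalences.*

*Proof.* Proposition 6.1 gives (iii) ⇒ (ii), and (ii) ⇒ (i) is immediate.

Assume (i), for a tensor product of type $m$. Every Thomason equivalence is a $\mathcal W$-equivalence. By Theorem 4.5(b), $\mathcal W$ contains $S^r\to\Delta^0$ for some $r\le m+1$. By Lemma 2.7, it contains the $m$-equivalences. Since $m\le\min(n,2)$, this proves (iii). ∎

**Corollary 6.3.** *For an integer $q\ge0$, there is a biclosed monoidal model structure on $n\text{-}\mathcal Cat$ whose weak equivalences are the $q$-equivalences if and only if $q\le\min(n,2)$.*

*Proof.* The $q$-equivalences form a localizer. It contains the $k$-equivalences if and only if $q\le k$. ∎
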